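\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sorted}{\triangleleft}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Quadratic Gr\"obner Bases for Projections of Smooth Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a quadratic Gr\"obner basis for the toric ideal of every image of a smooth combinatorial cube under an integral affine map. The ideal is formed from all lattice points of the image, including those that lift to no lattice point of the cube. These images are closed under Minkowski sums. They include all lattice zonotopes, for which Backman and Santos recently treated the unimodular case, and they need not have unimodular triangulations. A relative version of the theorem covers Cayley sums of zonotopes with a common normal fan. We also answer two questions of Backman and Santos in the negative: there are hypergraphic polytopes for which no linear pulling of any fine mixed subdivision is flag, and minimal non-faces of any size can be forced.
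\end{abstract}

\section{Introduction}

The toric ideal $I_P$ of a lattice polytope $P$ records the ways in which a sum of lattice points of $P$ can be rewritten as another such sum with the same number of terms. A quadratic Gr\"obner basis of $I_P$ gives a normal form for these sums that can be reached by changing two terms at a time. It also shows that the toric ring is Koszul. See \cite{BGT,HPPS,Stu} for background.

The usual source of such a basis is a \emph{quadratic triangulation}, that is, a regular unimodular flag triangulation. These are exactly the triangulations that correspond to quadratic Gr\"obner bases with squarefree initial terms, provided the lattice points of $P$ generate the lattice. Even well-behaved polytopes may have no quadratic Gr\"obner basis, as the base polytope of the Fano matroid shows \cite{BCLLM,DFMR}. Sturmfels asked whether one always exists for smooth normal polytopes \cite[Conjecture~13.19]{Stu}. This has been verified for smooth reflexive polytopes up to dimension nine \cite{SR}.

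A zonotope is an affine image of a cube. Backman and Santos \cite{BS} recently proved that every \emph{unimodular} zonotope has a quadratic triangulation, and they note that even quadratic generation did not appear to be known for this class. They also point out that their theorem cannot extend to all lattice zonotopes, because Graham \cite{Gra} has found a lattice parallelepiped with no unimodular triangulation. This leaves open whether the algebraic conclusion extends.

Backman and Santos also consider \emph{hypergraphic polytopes}, which are Minkowski sums of standard simplices. Their construction still makes sense there: one takes a fine mixed subdivision and pulls its vertices in the order given by a linear functional. They show that some choices fail to give a flag triangulation. They ask whether a good functional exists for every regular fine mixed subdivision, or at least for some regular fine mixed subdivision of each polytope \cite[Questions~1.2(1),(2)]{BS}.

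We resolve both matters. For the first, the cube can be replaced by any smooth polytope with the same face lattice.

\begin{thm*}
\leavevmode
\begin{enumerate}
\item If $P$ is the image of a smooth combinatorial cube under an integral affine map, then $P$ has the integer decomposition property and $I_P$ has a quadratic Gr\"obner basis. (Theorem \ref{thm:main} and Proposition \ref{prop:smooth})
\item The same holds for all Minkowski sums of such polytopes. In particular it holds for every sum of lattice segments and lattice trapezoids, and so for every lattice zonotope. (Corollary \ref{cor:sums})
\item The same holds for the Minkowski sum of a complete flag of faces of any lattice simplex. (Corollary \ref{cor:flags})
\item The same holds for every Cayley sum of lattice zonotopes with a common normal fan. (Corollary \ref{cor:cayley})
\item For each $k\geq 3$ there is a hypergraphic polytope such that every linear pulling of every fine mixed subdivision has a minimal non-face of size $k$. Hence Questions 1.2(1) and 1.2(2) of \cite{BS} have negative answers. (Theorem \ref{thm:hyper})
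\end{enumerate}
\end{thm*}

Smooth cubes themselves have the integer decomposition property by a theorem of Curtis \cite{Cur}, and they are iterated chimney polytopes in the sense of \cite{HPPS}. The content of (1) is that the conclusion survives every projection. This is a strong requirement. The unimodular simplices fail it, since every lattice polytope is an image of one.

Our proof builds on two known ideas. In the classical proof of the integer decomposition property for zonotopes, one summand absorbs all the fractional parts. In the proof of \cite[Theorem~3.1]{BS}, a chain of vertices of a cubical tiling lies in a tile as soon as its two ends do. We place the fractional summand at one end of the chain. This keeps the second argument quadratic, and it works when the edge lengths of the cube vary.

Section \ref{sec:towers} introduces the polytopes that we study. Section \ref{sec:sorting} gives a normal form for sums of their lattice points, and Section \ref{sec:gb} derives the Gr\"obner basis from it. Section \ref{sec:applications} applies the result to Minkowski and Cayley sums. Section \ref{sec:hyper}, which is independent of the others, treats hypergraphic polytopes.

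\section{Preliminaries on Towers}\label{sec:towers}

We begin by fixing notation for toric ideals, and then describe smooth cubes in coordinates. Let $\K$ be any field and let $P\subset\R^n$ be a lattice polytope. The \emph{toric ideal} $I_P$ is the kernel of
\[
\K[x_p : p\in P\cap\Z^n]\longrightarrow \K[z_0,z_1^{\pm1},\dots,z_n^{\pm1}],\qquad x_p\longmapsto z_0z^p.
\]
The monomials with a given image form a \emph{fiber}. Given a term order, a monomial is \emph{standard} if it is not in the initial ideal of $I_P$, or equivalently if it is the least monomial in its fiber. So $I_P$ has a Gr\"obner basis of degree at most $\delta$ for this order exactly when every nonstandard monomial has a nonstandard divisor of degree at most $\delta$.

The polytope $P$ has the \emph{integer decomposition property} (IDP) if, for all $k\geq1$, each lattice point of $kP$ is a sum of $k$ lattice points of $P$. An affine map is \emph{integral} if its coefficients and constant terms are integers.

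\begin{definition}\label{def:tower}
Let $B\subset\R^e$ be a lattice polytope. Put $C_0=B$, and for $i=1,\dots,m$ put
\[
C_i=\{(u,t_i) : u\in C_{i-1},\ 0\leq t_i\leq a_i(u)\},
\]
where $a_i$ is an integral affine function with $a_i\geq1$ on $C_{i-1}$. We call $C=C_m$ a \emph{tower over $B$}. A \emph{shadow over $B$} is a polytope $P=\pi(C)$, where
\[
\pi:\R^e\times\R^m\to\R^e\times\R^d,\qquad \pi(b,t)=(b,\varphi(b,t)),
\]
and $\varphi$ is an integral affine map. When $B$ is a point we speak simply of \emph{towers} and \emph{shadows}.
\end{definition}

We regard $t_i$, $a_i$ and the \emph{slack} $s_i=a_i-t_i$ as functions on $C$. A \emph{corner} of $C$ is a point over a vertex of $B$ at which $t_i=0$ or $s_i=0$ for each $i$. Corners are lattice points. By induction $C$ is the convex hull of its corners: if $u$ is a convex combination of corners $u_j$ of $C_{i-1}$ and $0\leq\theta\leq1$, then $(u,\theta a_i(u))$ is a convex combination of the points $(u_j,0)$ and $(u_j,a_i(u_j))$. Hence towers and shadows over $B$ are lattice polytopes.

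\begin{example}\label{ex:basic}
If all $a_i=1$, then the tower is $[0,1]^m$ and its shadows are the lattice zonotopes. Next, consider a lattice trapezoid with parallel sides $[q,q+\alpha v]$ and $[q',q'+\beta v]$, where $q,q',v$ are lattice vectors and $\alpha,\beta$ are positive integers. It is the image of the tower with $a_1=1$ and $a_2=\alpha+(\beta-\alpha)t_1$ under $t\mapsto q+t_1(q'-q)+t_2v$.
\end{example}

A full-dimensional lattice polytope is \emph{smooth} if the primitive inner facet normals at each vertex form a lattice basis. The next statement is the known fact that a toric manifold over a cube is a Bott tower \cite{MP}. We include its short proof.

\begin{prop}\label{prop:smooth}
A smooth polytope $C\subset\R^m$ that is combinatorially a cube is a tower, up to an affine automorphism of $\Z^m$.
\end{prop}

\begin{proof}
Choose coordinates in which one vertex is the origin and the facets through it are given by $t_i\geq0$. Let the facet opposite to $t_i=0$ be given by $s_i=\beta_i-\sum_jM_{ij}t_j\geq0$, with primitive normal. Each $J\subseteq[m]$ gives a vertex at which $s_i=0$ for $i\in J$ and $t_i=0$ for $i\notin J$. Listed in the order of their indices, the normals at this vertex have determinant $(-1)^{|J|}\det M_J=\pm1$, where $M_J$ is a principal submatrix of $M$.

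Suppose that $J$ and $J'$ differ only in the element $i$. Along the edge between the two vertices, one of $t_i,s_i$ increases and the other decreases, while the remaining $m-1$ normals are orthogonal to the edge. So the two determinants have opposite signs. It follows that $\det M_J=1$ for all $J$.

Draw an arc $i\to j$ when $i\neq j$ and $M_{ij}\neq0$. If $J$ were the vertex set of a shortest directed cycle, then $\det M_J$ would differ from $1$ by plus or minus the product of the entries along the cycle. So there is no directed cycle. After relabeling, $s_i=a_i-t_i$, where $a_i$ depends only on $t_1,\dots,t_{i-1}$.

Opposite facets are disjoint, so $a_i=t_i+s_i$ is a positive integer at every vertex of $C$. By induction on $i$, the polytope $C_{i-1}$ is a tower whose corners are truncations of vertices of $C$. Hence $a_i\geq1$ on $C_{i-1}$.
\end{proof}

\section{Sorting the Lattice Points of a Shadow}\label{sec:sorting}

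Throughout this section and the next, $P=\pi(C)$ is a shadow over $B$, and $B\cap\Z^e$ carries a fixed total order. We first select one preimage in $C$ for each point of $P$. We then give a rule for writing a point of $C$ as an average of points of which all but one are lattice points.

\subsection{Optimal Lifts}

The sets $C\cap\pi^{-1}(p)$, for $p\in P$, are polytopes in the coordinates $t$. They are defined by equations and inequalities whose linear parts do not depend on $p$, so their edges have only finitely many directions. Fix $c\in\R^m$ that is orthogonal to none of these directions. Then $\langle c,t\rangle$ has a unique minimum on each of these polytopes.

\begin{definition}
The \emph{lift} of $p\in P$ is the point $\hat p=(b(p),t(p))$ of $C\cap\pi^{-1}(p)$ that minimizes $\langle c,t\rangle$. A point of $C$ is \emph{optimal} if it is the lift of its image. A lattice point $p$ of $P$ is \emph{whole} if $t(p)\in\Z^m$, and \emph{fractional} otherwise.
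\end{definition}

This is the construction of coherent subdivisions from \cite{BilStu}. For a zonotope, the optimal points form a union of faces of the cube that projects to a regular cubical tiling.

\begin{lemma}\label{lem:optimal}
\leavevmode
\begin{enumerate}
\item If the average of $u_1,\dots,u_k\in C$ is optimal, then so is each $u_j$.
\item Whether $u\in C$ is optimal depends only on which of the functions $t_1,\dots,t_m,s_1,\dots,s_m$ vanish at $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u_j$ is not optimal, replacing it by the lift of $\pi(u_j)$ lowers the value of $\langle c,t\rangle$ at the average without changing the image of the average. This proves (1).

For (2), the point $u$ fails to be optimal exactly when there is a vector $(0,h)$ in the kernel of the linear part of $\pi$ such that $\langle c,h\rangle<0$ and $u+\epsilon(0,h)\in C$ for small $\epsilon>0$. The last condition says that each of the functions $t_i,s_i$ that vanishes at $u$ is nondecreasing in the direction $(0,h)$.
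\end{proof}

\subsection{Sorted Sequences}

\begin{definition}\label{def:sorted}
A sequence $u_1,\dots,u_k$ of points of $C$ is \emph{sorted} if
\begin{enumerate}
\item[(S1)] $u_1,\dots,u_k$ lie over lattice points $b_1\leq\dots\leq b_k$ of $B$,
\item[(S2)] $u_2,\dots,u_k$ are lattice points, and
\item[(S3)] $t_i(u_j)\geq1$ implies $s_i(u_l)=0$, for all $i$ and all $j<l$.
\end{enumerate}
\end{definition}

Thus each coordinate is filled from the right, and all fractional parts are left in $u_1$.

\begin{example}
In $[0,1]^3$, the sequence $(\frac23,\frac13,1)$, $(0,0,1)$, $(1,0,1)$ is sorted. Its sum is $(\frac53,\frac13,3)$.
\end{example}

\begin{lemma}\label{lem:split}
Let $b_1\leq\dots\leq b_k$ be lattice points of $B$, and let $u\in C$ lie over their average. There is exactly one sorted sequence $u_1,\dots,u_k$ over $b_1,\dots,b_k$ with average $u$. When $k=2$, it satisfies
\begin{equation}\label{eq:greedy}
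t_i(u_2)=\min\{a_i(u_2),\lfloor 2t_i(u)\rfloor\}\qquad\text{for all } i.
\end{equation}
\end{lemma}

\begin{proof}
We determine the coordinates one at a time. Suppose that the truncations of the $u_j$ to $C_{i-1}$ have been determined. Put $\alpha_j=a_i(u_j)$ and $\tau=kt_i(u)$. Every $\alpha_j$ is at least $1$, and $\alpha_2,\dots,\alpha_k$ are integers. Since $a_i$ is affine,
\[
0\leq\tau\leq ka_i(u)=\alpha_1+\dots+\alpha_k.
\]
We need numbers $\theta_j=t_i(u_j)\in[0,\alpha_j]$ with sum $\tau$ such that $\theta_2,\dots,\theta_k$ are integers, and such that $\theta_j\geq1$ implies $\theta_l=\alpha_l$ for all $l>j$.

Let $A=\alpha_2+\dots+\alpha_k$ and $\sigma=\theta_2+\dots+\theta_k$. If $\theta_1<1$, then $\sigma=\lfloor\tau\rfloor\leq A$. If $\theta_1\geq1$, then $\sigma=A<\lfloor\tau\rfloor$. So we must have $\sigma=\min\{A,\lfloor\tau\rfloor\}$. The conditions force these $\sigma$ units to fill $\theta_k$ first, then $\theta_{k-1}$, and so on. This proves uniqueness and \eqref{eq:greedy}.

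Conversely, define $\theta_2,\dots,\theta_k$ in this way and put $\theta_1=\tau-\sigma$. If $\lfloor\tau\rfloor\leq A$, then $0\leq\theta_1<1\leq\alpha_1$. Otherwise $\theta_1=\tau-A\in[1,\alpha_1]$ and $\theta_l=\alpha_l$ for all $l>1$. In both cases all the conditions hold.
\end{proof}

\begin{cor}\label{cor:decompose}
Let $b_1\leq\dots\leq b_k$ be lattice points of $B$, and let $z$ be a lattice point of $kP$ lying over $b_1+\dots+b_k$. Then $z=p_1+\dots+p_k$ for lattice points $p_j\in P$ with $b(p_j)=b_j$, such that $\hat p_1,\dots,\hat p_k$ is sorted and has optimal average.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:split} to the lift of $z/k$ and put $p_j=\pi(u_j)$. The points $p_2,\dots,p_k$ are lattice points by (S2), and hence so is $p_1=z-p_2-\dots-p_k$. Lemma \ref{lem:optimal}(1) gives $u_j=\hat p_j$.
\end{proof}

The next lemma is the reason that relations of degree two suffice. For vertices of a cubical tiling it is the observation behind \cite[Theorem~3.1]{BS}.

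\begin{lemma}\label{lem:ends}
Let $u_1,\dots,u_k$ be sorted, with $k\geq2$. If the midpoint of $u_1$ and $u_k$ is optimal, then the average of $u_1,\dots,u_k$ is optimal.
\end{lemma}

\begin{proof}
The functions $t_i$ and $s_i$ are affine and nonnegative on $C$. By Lemma \ref{lem:optimal}(2), it is enough to show that if one of them is positive at some $u_j$ with $1<j<k$, then it is positive at $u_1$ or at $u_k$.

Suppose that $t_i(u_j)>0$. Then $t_i(u_j)\geq1$ by (S2), so $s_i(u_k)=0$ by (S3). Hence $t_i(u_k)=a_i(u_k)\geq1$.

Suppose that $s_i(u_j)>0$. Then $t_i(u_1)<1$ by (S3). Since $a_i(u_1)\geq1$, we get $s_i(u_1)>0$.
\end{proof}

\section{The Gr\"obner Basis of a Shadow}\label{sec:gb}

We now turn the normal form of Section \ref{sec:sorting} into the following result.

\begin{thm}\label{thm:main}
Let $P$ be a shadow over $B$ and let $\delta\geq2$. If $I_B$ has a Gr\"obner basis of degree at most $\delta$, then so does $I_P$. If $B$ is IDP, then so is $P$. In particular, every shadow over a point is IDP and has a quadratic Gr\"obner basis.
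\end{thm}

Totally order the lattice points of $P$ as follows. The fractional points come first, in any order. The whole points follow, ordered first by $b(p)$ and then lexicographically by $t(p)$.

\begin{definition}
For lattice points $p,q$ of $P$, write $p\sorted q$ if the sequence $\hat p,\hat q$ is sorted and its midpoint is optimal.
\end{definition}

\begin{lemma}\label{lem:order}
If $p\sorted q$, then $p\leq q$.
\end{lemma}

\begin{proof}
The point $q$ is whole and $b(p)\leq b(q)$. So we may assume that $p$ is whole, $b(p)=b(q)$ and $p\neq q$. Let $i$ be the first index at which $t(p)$ and $t(q)$ differ. Then $a_i(\hat p)=a_i(\hat q)$. If $t_i(p)>t_i(q)$, then $t_i(p)\geq1$, and (S3) gives $t_i(q)=a_i(\hat q)\geq t_i(p)$, a contradiction.
\end{proof}

Let $\prec_B$ be a term order on $\K[y_b:b\in B\cap\Z^e]$ for which $I_B$ has a Gr\"obner basis of degree at most $\delta$. The \emph{base} of a monomial $x_{p_1}\cdots x_{p_k}$ is $y_{b(p_1)}\cdots y_{b(p_k)}$, and its \emph{weight} is $\sum_j\langle c,t(p_j)\rangle$. Define a term order $\prec$ by comparing monomials successively by
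\begin{enumerate}
\item degree,
\item base, using $\prec_B$,
\item weight, and
\item the reverse lexicographic order: at the largest $p$ for which the exponents of $x_p$ differ, the monomial with the larger exponent is smaller.
\end{enumerate}
Comparing images in a smaller ring first is a device used to lift Gr\"obner bases in \cite{Sul} and \cite[Section~5.2]{CS}. A related use of greedy filling to obtain a quadratic Gr\"obner basis, for lecture hall simplices, appears in \cite{BrSo}.

\begin{prop}\label{prop:pairs}
If $x_px_q$ is standard, then $p\sorted q$ or $q\sorted p$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:decompose}, there are lattice points $p'\sorted q'$ such that $x_{p'}x_{q'}$ has the same base as $x_px_q$ and lies in the same fiber. The midpoint $u$ of $\hat p'$ and $\hat q'$ is the lift of $(p+q)/2$. The midpoint of $\hat p$ and $\hat q$ is also a preimage of $(p+q)/2$. It must equal $u$, since otherwise $x_px_q$ would have larger weight than $x_{p'}x_{q'}$. So the two monomials have the same degree, base and weight.

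We claim that $p,q\leq q'$. Suppose that $r\in\{p,q\}$ satisfies $r>q'$. Since $q'$ is whole, so is $r$. Since $b(q')$ is the larger of $b(p)$ and $b(q)$, we have $b(r)=b(q')$. Thus $t_i(r)>t_i(q')$ at the first index $i$ where $t(r)$ and $t(q')$ differ. But $t_i(r)$ is an integer with
\[
t_i(r)\leq a_i(\hat r)=a_i(\hat q')\qquad\text{and}\qquad t_i(r)\leq t_i(p)+t_i(q)=2t_i(u).
\]
By \eqref{eq:greedy} this gives $t_i(r)\leq t_i(q')$, a contradiction.

We also have $p'\leq q'$ by Lemma \ref{lem:order}. If neither $p$ nor $q$ were equal to $q'$, the reverse lexicographic comparison would give $x_{p'}x_{q'}\prec x_px_q$. So one of them is $q'$, and the other is then $p'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement about IDP follows from Corollary \ref{cor:decompose}.

Let $M=x_{p_1}\cdots x_{p_k}$, with $k\geq2$ and $p_1\leq\dots\leq p_k$, be a monomial all of whose divisors of degree at most $\delta$ are standard. We show that $M$ is determined by $k$ and $z=p_1+\dots+p_k$. The standard monomial of the fiber of $M$ also has only standard divisors, so it will follow that $M$ is standard, as required.

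First, the base of $M$ is standard for $I_B$. Otherwise $M$ has a divisor $M'$ of degree at most $\delta$ whose base is nonstandard. Corollary \ref{cor:decompose} then gives a monomial in the fiber of $M'$ with a smaller base, so $M'$ is nonstandard. Hence the multiset of the points $b(p_j)$ is determined by $k$ and $z$.

Next, let $j<l$. By Proposition \ref{prop:pairs}, $p_j\sorted p_l$ or $p_l\sorted p_j$. In the second case $p_j=p_l$ by Lemma \ref{lem:order}. So $p_j\sorted p_l$ in both cases. It follows that $\hat p_1,\dots,\hat p_k$ is sorted, and that the midpoint of $\hat p_1$ and $\hat p_k$ is optimal. By Lemma \ref{lem:ends}, the average of the sequence is optimal, so it is the lift of $z/k$. The uniqueness in Lemma \ref{lem:split} now determines $\hat p_1,\dots,\hat p_k$, and therefore $M$.
\end{proof}

When $B$ is a point, the Gr\"obner basis consists of the nonzero binomials $x_px_q-x_{p'}x_{q'}$, where $p'\sorted q'$ is computed from the lift of $(p+q)/2$ by \eqref{eq:greedy}.

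\begin{example}
Let $P$ be the parallelogram spanned by $(1,0)$ and $(1,3)$. Its four vertices are whole. Its other lattice points, $(1,1)$ and $(1,2)$, have lifts $(\frac23,\frac13)$ and $(\frac13,\frac23)$. Writing initial terms first, the Gr\"obner basis is
\[
x_{10}x_{13}-x_{00}x_{23},\quad x_{11}x_{12}-x_{00}x_{23},\quad x_{11}^2-x_{12}x_{10},\quad x_{12}^2-x_{11}x_{13}.
\]
For instance, the third binomial comes from $(\frac43,\frac23)=(\frac13,\frac23)+(1,0)$.
\end{example}

\begin{remark}
The condition $a_i\geq1$ in Definition \ref{def:tower} cannot be weakened to $a_i\geq0$. The weaker condition allows the unimodular simplex $1\geq t_1\geq\dots\geq t_m\geq0$, and these simplices have all lattice polytopes among their images.
\end{remark}

\section{Minkowski Sums and Cayley Sums}\label{sec:applications}

Here we identify several families of shadows. In each case Theorem \ref{thm:main} also implies that the toric ring is Koszul over every field.

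\begin{cor}\label{cor:sums}
A Minkowski sum of shadows in $\R^d$ is a shadow. In particular, every Minkowski sum of lattice segments and lattice trapezoids is IDP and has a quadratic Gr\"obner basis. This includes all lattice zonotopes.
\end{cor}

\begin{proof}
If $C$ and $C'$ are towers, then so is $C\times C'$. The sum $\varphi(C)+\varphi'(C')$ is its image under $(t,t')\mapsto\varphi(t)+\varphi'(t')$. Now use Example \ref{ex:basic} and Theorem \ref{thm:main}.
\end{proof}

Thus Sturmfels' question has a positive answer for every smooth zonotope, unimodular or not. For a unimodular zonotope all lattice points are whole, and the relation $\sorted$ gives the edges of the triangulation of \cite{BS}. In general squares among the initial terms cannot be avoided. A squarefree initial ideal for an IDP polytope gives a unimodular triangulation \cite[Chapter~8]{Stu}, and the parallelepiped of \cite{Gra} has none.

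Shadows are far more varied than zonotopes. The next result shows that every lattice polytope is a Minkowski summand of one. The tower in its proof is a Pitman--Stanley polytope \cite{PS}.

\begin{cor}\label{cor:flags}
Let $q_1,\dots,q_{m+1}\in\Z^d$ be arbitrary and let $n_1,\dots,n_m$ be positive integers. Then
\[
P=\sum_{j=1}^m n_j\conv(q_j,q_{j+1},\dots,q_{m+1})
\]
is a shadow. Hence $P$ is IDP and has a quadratic Gr\"obner basis.
\end{cor}

\begin{proof}
Let $C$ be the tower with $a_i=n_i+t_{i-1}$, where $t_0=0$, and let
\[
S_j=\conv(0,\ e_j,\ e_j+e_{j+1},\ \dots,\ e_j+\dots+e_m).
\]
We claim that $C=\sum_jn_jS_j$. Points of $S_j$ satisfy $t\geq0$, $t_j-t_{j-1}\leq1$, and $t_i-t_{i-1}\leq0$ for $i\neq j$. So the sum lies in $C$.

Conversely, take a corner of $C$ and let $J$ be the set of indices at which $s_i=0$. For $j\in J$, put $\sigma_j=e_j+\dots+e_r$, where $r$ is maximal such that $j,j+1,\dots,r\in J$. For $j\notin J$, put $\sigma_j=0$. The corner equals $\sum_jn_j\sigma_j$, which proves the claim.

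The linear map $e_i\mapsto q_{i+1}-q_i$ sends $S_j$ to $\conv(q_j,\dots,q_{m+1})-q_j$. So it sends $C$ to a lattice translate of $P$.
\end{proof}

\begin{example}
The triangle with vertices $(0,0)$, $(2,1)$ and $(1,2)$ has toric ideal $\langle x_{00}x_{21}x_{12}-x_{11}^3\rangle$. Its Minkowski sum with any one of its edges has a quadratic Gr\"obner basis.
\end{example}

The \emph{Cayley sum} of $Z_1,\dots,Z_r\subset\R^d$ is the convex hull of the sets $\{e_j\}\times Z_j$ in $\R^r\times\R^d$.

\begin{cor}\label{cor:cayley}
The Cayley sum of lattice zonotopes $Z_1,\dots,Z_r$ with a common normal fan is IDP and has a quadratic Gr\"obner basis.
\end{cor}

\begin{proof}
The zonotopes have the same primitive edge directions $v_1,\dots,v_m$. So $Z_j=z_j+\sum_i[0,\alpha_{ij}v_i]$, with $z_j\in\Z^d$ and positive integers $\alpha_{ij}$. The Cayley sum is the shadow over $B=\conv(e_1,\dots,e_r)$ given by
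\[
a_i=\sum_j\alpha_{ij}b_j,\qquad \varphi(b,t)=\sum_jb_jz_j+\sum_it_iv_i,
\]
where $b_1,\dots,b_r$ now denote the coordinates of $b$. The simplex $B$ is IDP and $I_B=0$, so Theorem \ref{thm:main} applies.
\end{proof}

\section{Linear Pullings of Hypergraphic Polytopes}\label{sec:hyper}

For a finite set $A$, let $\Delta_A=\conv(e_a:a\in A)$. A \emph{hypergraphic polytope} is a sum $P=\sum_i\Delta_{A_i}$. In a \emph{fine mixed subdivision} of $P$, every cell has the form $\sum_i\Delta_{B_i}$, where $B_i\subseteq A_i$ and the dimensions of the summands add up to the dimension of the cell. A \emph{linear pulling} of the subdivision is the triangulation obtained by pulling its vertices in increasing order of a generic linear functional $w$. We refer to \cite{BS} for the full definitions. This section proves that no choice of subdivision and functional works in general.

\begin{thm}\label{thm:hyper}
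Let $k\geq3$. For each four-element subset $A$ of $[3k]$, introduce a new element $p_A$, and let
\[
P_k=\sum_A\Delta_{A\cup\{p_A\}}.
\]
Every linear pulling of every fine mixed subdivision of $P_k$ has a minimal non-face of size $k$.
\end{thm}

We use one standard fact \cite[Lemma~2.15]{BS}. Order the vertices of each factor of a product of simplices by $w$. Then the linear pulling of the product is its \emph{staircase triangulation}, whose faces are the chains in the product order.

\begin{lemma}\label{lem:staircase}
Suppose that a linear functional is maximized on each $\Delta_{A_i}$ at the face $\Delta_{B_i}$, and that the sets $B_i$ are pairwise disjoint. Then every linear pulling of every fine mixed subdivision of $P$ restricts to the staircase triangulation of the face $F=\sum_i\Delta_{B_i}$.
\end{lemma}

\begin{proof}
The face $F$ is the product of the simplices $\Delta_{B_i}$. A cell contained in $F$ has the form $\sum_i\Delta_{B_i'}$ with $B_i'\subseteq B_i$, and it has the dimension of $F$ only if $B_i'=B_i$ for all $i$. So $F$ is itself a cell, and the pulling restricts to the pulling of $F$.
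\end{proof}

Backman and Santos obtain non-faces of size three for particular functionals, using an element that is neither first nor last in its hyperedge \cite[Examples~4.8 and~4.10]{BS}. We use such elements all the way around a cycle, in both directions. The polytope $P_k$ contains a suitable cycle for every functional.

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
Let $T$ be the pulling of a fine mixed subdivision by a generic functional $w$. List the elements of $[3k]$ in increasing order of $w$ as
\[
l_1,\dots,l_k,\quad j_1,\dots,j_k,\quad u_1,\dots,u_k.
\]
With subscripts read modulo $k$, let $A_i=\{l_i,j_i,j_{i+1},u_i\}$. Let $z$ be the sum of the vectors $e_{p_A}$ over all $A\notin\{A_1,\dots,A_k\}$. For $1\leq s\leq k$, define
\begin{align*}
X_s&=z+\sum_{1\leq i<s}e_{u_i}+e_{j_s}+\sum_{s<i\leq k}e_{l_i},\\
Y_s&=z+\sum_{1\leq i<s}e_{u_i}+e_{j_{s+1}}+\sum_{s<i\leq k}e_{l_i}.
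\end{align*}
These are $2k$ distinct lattice points of $P_k$, and $\sum_sX_s=\sum_sY_s$. Distinct simplices of a triangulation have distinct barycenters. So at least one of $X=\{X_1,\dots,X_k\}$ and $Y=\{Y_1,\dots,Y_k\}$ is a non-face of $T$. It remains to show that $X\setminus\{X_s\}$ and $Y\setminus\{Y_s\}$ are faces for every $s$.

Fix $s$. Put $B_s=\{l_s,u_s\}$, and put $B_i=\{l_i,j_i,u_i\}$ for $i\neq s$. These sets partition $[3k]\setminus\{j_s\}$. Define a functional $\gamma$ by giving it the value
\begin{itemize}
\item $0$ on $j_s$,
\item $r$ on the elements of $B_{s-r}$, for $1\leq r\leq k$,
\item $-1$ on $p_{A_1},\dots,p_{A_k}$, and $k+1$ on every other $p_A$.
\end{itemize}
For $i=s-r$ with $r<k$, the only element of $A_i\setminus B_i$ is $j_{i+1}$, where $\gamma$ has the value $r-1$. The elements of $A_s\setminus B_s$ have the values $0$ and $k-1$. So $\gamma$ is maximized on $A_i\cup\{p_{A_i}\}$ exactly at $B_i$. On every other hyperedge it is maximized only at $p_A$. By Lemma \ref{lem:staircase}, $T$ contains the staircase triangulation of $z+\sum_i\Delta_{B_i}$.

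For $s'\neq s$, the point $X_{s'}$ is a vertex of this product. Its component in $B_i$ is $l_i$ if $s'<i$, it is $j_i$ if $s'=i$, and it is $u_i$ if $s'>i$. These components increase weakly with $s'$. Thus $X\setminus\{X_s\}$ is a chain, and so it is a face of $T$.

For $Y$, put instead $B_i=\{l_i,j_{i+1},u_i\}$ for $i\neq s$, keeping $B_s=\{l_s,u_s\}$. Give $\gamma$ the value $0$ on $j_{s+1}$ and the value $r$ on $B_{s+r}$ for $1\leq r\leq k$, with the same values as before on the elements $p_A$. For $i=s+r$ with $r<k$, the only element of $A_i\setminus B_i$ is $j_i$, with value $r-1$. The elements of $A_s\setminus B_s$ again have the values $0$ and $k-1$. Lemma \ref{lem:staircase} applies, and $Y\setminus\{Y_s\}$ is a chain in $z+\sum_i\Delta_{B_i}$. So it too is a face of $T$.
\end{proof}

Theorem \ref{thm:hyper} concerns linear pullings only. It does not decide Question 1.2(3) of \cite{BS}, which allows arbitrary quadratic triangulations.

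\begin{thebibliography}{99}

\bibitem{BCLLM} S. Backman, N. Cheung, M. Laso\'n, G. Liu and M. Micha{\l}ek. The Gr\"obner version of White's conjecture is false. arXiv:2606.13960.

\bibitem{BS} S. Backman and F. Santos. Quadratic triangulations of unimodular zonotopes. arXiv:2612.49341.

\bibitem{BilStu} L. J. Billera and B. Sturmfels. Fiber polytopes. \emph{Ann. of Math.} 135 (1992), 527--549.

\bibitem{BrSo} P. Br\"and\'en and L. Solus. Some algebraic properties of lecture hall polytopes. \emph{S\'em. Lothar. Combin.} 84B (2020).

\bibitem{BGT} W. Bruns, J. Gubeladze and N. V. Trung. Normal polytopes, triangulations, and Koszul algebras. \emph{J. Reine Angew. Math.} 485 (1997), 123--160.

\bibitem{CS} J. I. Coons and S. Sullivant. Toric geometry of the Cavender-Farris-Neyman model with a molecular clock. \emph{Adv. in Appl. Math.} 123 (2021).

\bibitem{Cur} J. Curtis. Smooth combinatorial cubes are IDP. Preprint, 2025.

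\bibitem{DFMR} J. A. De Loera, L. Ferroni, S. Morales and J. Rambau. There are matroid toric ideals without quadratic Gr\"obner bases. arXiv:2606.11014.

\bibitem{Gra} P. Graham. A lattice parallelepiped with no unimodular triangulation. Hexagon preprint 2611.00855v1, 2026. Cited after \cite{BS}.

\bibitem{HPPS} C. Haase, A. Paffenholz, L. C. Piechnik and F. Santos. Existence of unimodular triangulations---positive results. \emph{Mem. Amer. Math. Soc.} 270 (2021), no.~1321.

\bibitem{MP} M. Masuda and T. E. Panov. Semifree circle actions, Bott towers and quasitoric manifolds. \emph{Sb. Math.} 199 (2008), 1201--1223.

\bibitem{SR} Quadratic triangulations of smooth reflexive polytopes. arXiv:2612.09770.

\bibitem{PS} R. P. Stanley and J. Pitman. A polytope related to empirical distributions, plane trees, parking functions, and the associahedron. \emph{Discrete Comput. Geom.} 27 (2002), 603--634.

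\bibitem{Stu} B. Sturmfels. \emph{Gr\"obner Bases and Convex Polytopes}. American Mathematical Society, 1996.

\bibitem{Sul} S. Sullivant. Toric fiber products. \emph{J. Algebra} 316 (2007), 560--577.

\end{thebibliography}

\end{document}
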